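\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\def\ba{{\bm a}} \def\bb{{\bm b}} \def\bd{{\bm d}} \def\br{{\bm r}}
\def\bu{{\bm u}} \def\bw{{\bm w}} \def\bx{{\bm x}} \def\by{{\bm y}}
\def\bA{{\bm A}} \def\bB{{\bm B}} \def\bD{{\bm D}} \def\bE{{\bm E}}
\def\bF{{\bm F}} \def\bL{{\bm L}} \def\bM{{\bm M}} \def\bP{{\bm P}}
\def\bQ{{\bm Q}} \def\bR{{\bm R}} \def\bS{{\bm S}} \def\bT{{\bm T}}
\def\bW{{\bm W}} \def\bZ{{\bm Z}} \def\bI{{\bf I}}
\def\bbeta{{\bm\beta}} \def\bphi{{\bm\phi}} \def\bOm{{\bm\Omega}}
\def\bPi{{\bm\Pi}} \def\bDe{{\bm\Delta}} \def\bTh{{\bm\Theta}}
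\def\bGa{{\bm\Gamma}} \def\bLa{{\bm\Lambda}}
\def\cG{{\mathcal G}} \def\cR{{\mathcal R}} \def\cF{{\mathcal F}}
\def\E{{\rm E}} \def\N{{\rm N}} \def\JK{{\rm JK}}
\def\Pto{\overset{P}\longrightarrow} \def\dto{\overset{d}\longrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{The Two-Way Cluster Jackknife with Two-Way Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regressions with two-way clustered standard errors often include fixed effects in both clustering dimensions, but existing theory for the two-way cluster jackknife excludes them. We prove that the three-term jackknife variance estimator is consistent in this model. The result allows empty intersections, a growing number of regressors, weak or strong intra-cluster correlation, and a number of fixed effects proportional to the sample size. It needs no spectral gap for the network formed by the clusters and their non-empty intersections. The main condition is that few observations lie on short cycles of this network in which all but at most two clusters are dominated by a few intersections. When leverage is bounded and the non-empty intersections have comparable sizes, this condition is also necessary. It holds in some sparse designs where the conventional two-way estimator is inconsistent.
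\end{abstract}

\section{Introduction}
\label{sec:intro}

Cluster-robust variance estimators (CRVEs) that allow for dependence in two dimensions were brought into econometrics by \citet{CGM} and \citet{Thompson}. Large-sample justifications came later; see \citet{Menzel} and \citet{DDG} for exchangeable arrays and \citet{Yap} for heterogeneous clusters. These results hold the number of regressors fixed. They therefore do not apply to the common specification with a fixed effect for every cluster in both dimensions.

With one-way clustering, the cluster jackknife has strong finite-sample guarantees \citep{Hansen}. \citet{MNW}, hereafter MNW, extend it to two dimensions by adding the jackknife estimators for the two dimensions and subtracting the one for their intersections. Their Theorem~1 shows that this three-term estimator is consistent under the conditions of \citet{Yap}, provided that the regressor matrix keeps full rank when any cluster is omitted. That proviso excludes cluster fixed effects, although most of their simulations include them. The theorem also needs the variance of the scores to be as large as the sum of the squared cluster sizes, which excludes large clusters with independent disturbances.

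When there are many regressors, conventional variance estimators are generally biased. Corrections for independent disturbances are given by \citet{CJN} and \citet{KSS}. \citet{Verdier} studies two-way fixed effects with sparsely matched data, and \citet{Chen} asks which covariances can be recovered from residuals. The closest work is \citet{JM}. They prove that a different estimator, Rao's MINQUE, is consistent with two-way fixed effects and two-way clustering in unbalanced panels, and they report knowing of no other estimator for which this has been shown. Their primitive conditions ask for some balance in the subpanel around each observation. With independent disturbances, for example, every observation must lie in a fully observed $3\times3$ subpanel. Our results cover designs that contain no complete $2\times2$ subpanel at all. Conversely, MINQUE is unbiased in designs where we show that the jackknife fails.

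In Section~\ref{sec:model}, we describe the model and its network. In Section~\ref{sec:jack}, we define the jackknife estimators, which are those that MNW compute with a generalized inverse. In Section~\ref{subsec:cons}, we show that the three-term estimator is consistent with two-way fixed effects. This does not require the leverage of the fixed effects to vanish. The three components may each be biased by a constant factor, but the biases cancel unless the network has many short cycles of a particular kind. In Section~\ref{subsec:nec}, we show that the condition on cycles is necessary when intersections have comparable sizes. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:concl} concludes. The proofs are in two appendices.

\section{Two-Way Clustering with Two-Way Fixed Effects}
\label{sec:model}

The model is
\begin{equation}
\label{model}
\by=\bZ\bbeta+\bD^G\bm\gamma+\bD^H\bm\delta+\bu ,
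\end{equation}
where $\bZ$ is $N\times p$, and $\bD^G$ and $\bD^H$ contain the dummies for the $G$ and $H$ clusters in the two dimensions. We condition on the regressors and the cluster memberships. Everything, including $p$, may vary with~$N$. Additive cluster-level random effects, of any size, are treated as part of $\bm\gamma$ and~$\bm\delta$.

We call the $I$ non-empty intersections \emph{cells}. The \emph{network} is the bipartite graph whose vertices are the $G+H$ clusters and whose edges are the cells. It need not be connected. A \emph{block} is either a cluster or a cell. We use $v$ and $z$ for clusters, $e$ and $f$ for cells, and $c$ for blocks. Block $c$ has $N_c$ observations, and $\bE_c$ is the diagonal $N\times N$ matrix that selects them. Sums over $c$ run over all $G+H+I$ blocks, and $c\in J$ restricts a sum to dimension $J\in\{G,H,I\}$.

Let $\bP$ be the orthogonal projection onto the dummies, and let $\bM=\bI-\bP$. The parameter of interest is $\theta=\ba^\top\bbeta$ with $\ba\ne\bm0$. Its OLS estimator satisfies
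\[
\hat\theta-\theta=\bw^\top\bu,\qquad \bw=\bM\bZ(\bZ^\top\bM\bZ)^{-1}\ba .
\]
Our results do not depend on the scale of $\ba$, so we choose it to make $\|\bw\|^2=N$. Write $\bOm=\Var(\bu)$. Under two-way clustering, $\Omega_{ij}=0$ unless observations $i$ and $j$ share a cluster. The variance of $\hat\theta$ is then
\[
V=\bw^\top\bOm\bw=V_G+V_H-V_I,\qquad V_J=\sum_{c\in J}\bw^\top\bE_c\bOm\bE_c\bw .
\]
With OLS residuals $\hat\bu$ and $k$ linearly independent regressors in all, the conventional three-term CRVE is $\hat V_1^{(3)}=\hat V_G+\hat V_H-\hat V_I$, where
\begin{equation}
\label{cv1}
\hat V_J=\frac{J(N-1)}{(J-1)(N-k)}\sum_{c\in J}(\bw^\top\bE_c\hat\bu)^2 .
\end{equation}

\section{Two-Way Cluster-Jackknife CRVEs}
\label{sec:jack}

Let $\hat\theta^{(c)}$ be the OLS estimate when block $c$ is omitted and all the fixed effects are re-estimated. Following MNW, define
\[
\hat V_J^{\JK}=\frac{J-1}{J}\sum_{c\in J}(\hat\theta^{(c)}-\hat\theta)^2,
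\qquad
\hat V_3^{(3)}=\hat V_G^{\JK}+\hat V_H^{\JK}-\hat V_I^{\JK}.
\]
MNW also consider a two-term, a ``max-se,'' and a mixed estimator:
\[
\hat V_3^{(2)}=\hat V_G^{\JK}+\hat V_H^{\JK},\qquad
\hat V_3^{(\max)}=\max\{\hat V_3^{(3)},\hat V_G^{\JK},\hat V_H^{\JK}\},\qquad
\hat V_{3,1}^{(3)}=\hat V_3^{(2)}-\hat V_I .
\]

Put $\bM_{cc}=\bE_c\bM\bE_c$, and let $^+$ denote the Moore--Penrose inverse. The matrix $\bPi_c=\bM\bM_{cc}^+\bM$ is the orthogonal projection onto the column space $\col(\bM\bE_c)$. Hence $\bM-\bPi_c$ projects onto the vectors in $\col(\bM)$ that vanish on~$c$. It is the matrix that partials out the fixed effects in the sample without~$c$. Define
\[
\br_c=\bM_{cc}^+\bw,\qquad \bd_c=\bM\br_c=\bPi_c\bw,\qquad
\ell=\max_c\lambda_{\max}\big((\bZ^\top\bM\bZ)^{-1}\bZ^\top\bPi_c\bZ\big).
\]
The vector $\br_c$ contains the OLS weights for block~$c$, inflated for the leverage of the fixed effects. The vector $\bd_c$ is the shortest one in $\col(\bM)$ that agrees with $\bw$ on~$c$. The number $\ell$ is the largest share of the information about any linear combination of $\bbeta$ that is lost by omitting one block. All the $\hat\theta^{(c)}$ are well defined when $\ell<1$, even though some fixed effects are not identified.

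\section{Properties of the Cluster-Jackknife CRVE}
\label{sec:prop}

\subsection{Consistency of the Cluster-Jackknife CRVE}
\label{subsec:cons}

We use three assumptions, in which $K\ge1$ is a constant and limits are as $N\to\infty$.

\begin{assumption}
\label{as:design}
(a) $\sum_i w_i^4\le KN$.
(b) $\sum_c\|\br_c\|^2\le KN$ and $\max_c\|\br_c\|^2/N\to0$.
(c) $\ell\to0$.
\end{assumption}

\begin{assumption}
\label{as:errors}
$\E(\bu)=\bm0$, and $V\ge\lambda N/K$, where $\lambda=\lambda_N>0$ is as in one of the following.
\begin{itemize}
\item[(a)] $\E(u_i^4)\le K$ for all $i$. There is a graph on the observations such that disjoint sets with no links between them have independent disturbances. Linked observations share a cluster, and each observation is linked to at most $\lambda-1$ others.
\item[(b)] $\bu=\bLa\bm\varepsilon$, where the $\varepsilon_s$ are independent with mean zero, variance one, and $\E(\varepsilon_s^4)\le K$. Each column of $\bLa$ is supported on one cluster, and $\lambda=\lambda_{\max}(\bOm)$.
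\end{itemize}
\end{assumption}

For an integer $m$, call a cluster \emph{concentrated} if one of its cells contains at least a fraction $1/m$ of its observations, and \emph{diffuse} otherwise. Call a cycle of the network \emph{tight} if it has at most $m$ cells and at most two diffuse clusters. Let $\pi_m$ be the fraction of the observations whose cell lies on a tight cycle.

\begin{assumption}
\label{as:cycles}
$\pi_m\to0$ for every fixed $m$.
\end{assumption}

Assumption~\ref{as:design} replaces the rank condition of MNW. It restricts $p$ only through part~(c). We say that \emph{leverage is bounded} if the nonzero eigenvalues of all the $\bM_{cc}$ are at least some fixed $\kappa>0$. This is a cluster version of the leave-out condition in \citet{KSS}. It gives $\|\br_c\|\le\|\bE_c\bw\|/\kappa$ and $\|\br_c\|^2\le\ell N/\kappa$, so that part~(b) follows from part~(c). For example, suppose that $G,H\ge2$, no intersection is empty, and cell sizes differ by at most a factor of~$K$. The cell totals of a block can then be offset in one other cluster, or around one $2\times2$ square, which shows that leverage is bounded with $\kappa=1/(1+3K)$. Unlike the bounds of \citet{JW} for the fixed effects themselves, our conditions do not involve the spectral gap of the network.

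In Assumption~\ref{as:errors}, $\lambda$ measures the strength of the dependence and need not be known. Part~(a) covers independence ($\lambda=1$), arbitrary dependence within clusters ($\lambda=2\max_vN_v$), and dependence within unknown subgroups. Part~(b) covers factor models like the one in the simulations of MNW, with loadings of any size. With arbitrary dependence within clusters, our lower bound on $V$ has the same order as theirs if $N\max_vN_v=O(\sum_vN_v^2)$, and it is stronger otherwise. With independent disturbances, it does not restrict cluster sizes.

Assumption~\ref{as:cycles} holds in three familiar settings. Call the design \emph{dense} if $\max_v\max_{e\subset v}N_e/N_v\to0$. Then eventually every cluster is diffuse, and $\pi_m=0$. At the other extreme, clusters may stay small if few observations lie on short cycles, as under random matching. In between, the clusters in just one dimension may be diffuse, as with large firms and briefly observed workers. Then only cycles of length four can be tight.

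\begin{theorem}
\label{thm:cons}
Under Assumptions~\ref{as:design}--\ref{as:cycles}, the following hold in model~\eqref{model}.
\begin{itemize}
\item[(i)] $\hat V_3^{(3)}/V\Pto1$ and $(\hat\theta-\theta)/(\hat V_3^{(3)})^{1/2}\dto\N(0,1)$.
\item[(ii)] Two-sided $t$-tests based on $\hat V_3^{(\max)}$ or $\hat V_3^{(2)}$ have asymptotic rejection probability under the null no greater than their nominal level.
\item[(iii)] If the design is dense, then $\hat V_J^{\JK}=V_J+o_P(V)$ for $J=G,H,I$, and $\hat V_{3,1}^{(3)}/V\Pto1$. In that case, $\hat V_3^{(\max)}/V\Pto1$ if and only if $\limsup\max\{V_G,V_H\}/V\le1$, and $\hat V_3^{(2)}/V\Pto1$ if and only if $V_I/V\to0$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:cons} is proved in Appendix~\ref{app:A}. If the assumptions hold for every sequence of contrasts among a fixed number of coefficients, polarization extends part~(i) to their variance matrix, and hence to Wald tests.

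The reason for part~(i) is as follows. The change $\hat\theta-\hat\theta^{(c)}$ is close to $\bd_c^\top\bu$, and the $j$th element of $\bd_c$ is determined by when and where a random walk started at observation $j$ first enters~$c$. On a tree, such a walk can enter a cluster only through the cell that faces its starting point. The contributions of that cluster and that cell are then equal, and they cancel in $\hat V_3^{(3)}$. The same counting of vertices minus edges makes the Bethe approximation exact on trees \citep{YFW}. A second ingredient is that long walks can be ignored on average in every network. This is a weighted analog of the bounds on small eigenvalues in \citet{Luck} and \citet{LOG}.

\subsection{Necessity of the Condition on Cycles}
\label{subsec:nec}

Our second result is a converse. It applies, in particular, to any panel or matched data set with at most one observation per intersection, however unequal the numbers of observations per cluster.

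\begin{theorem}
\label{thm:nec}
Suppose that leverage is bounded, $\max_eN_e\le K\min_eN_e$, and $\max_vN_v/N\to0$. If Assumption~\ref{as:cycles} fails, then along a subsequence there are a single regressor and Gaussian disturbances, satisfying Assumptions~\ref{as:design} and~\ref{as:errors} for some constant, such that $\hat V_3^{(3)}/V$ converges in probability to a limit other than one. The disturbances can be taken to be clustered in only one dimension.
\end{theorem}

For these networks, therefore, the three-term jackknife is consistent for all admissible regressors and disturbances if and only if Assumption~\ref{as:cycles} holds. The proof is in Appendix~\ref{app:B}. The difficulty is that the bias has no fixed sign, so the effects of different cycles might cancel. We exclude this by means of an Ihara-type identity for non-backtracking paths, of the kind that \citet{WF} relate to the Bethe approximation.

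\section{Two Examples}
\label{sec:examples}

\subsection{A Sparse Design Where the Three Biases Cancel}

There are $H=n$ firms and one worker for each pair of firms, observed once at each of them. Thus $G=n(n-1)/2$ and $N=I=n(n-1)$. Every cycle passes through at least three firms, so Assumption~\ref{as:cycles} holds. By symmetry, every diagonal element of $\bM$ equals $(N-G-H+1)/N=(n-2)/(2n)$, and each $\bM_{cc}$ has a single nonzero eigenvalue. That eigenvalue tends to $1$ for workers and to $1/2$ for firms and cells.

Take one regressor satisfying Assumption~\ref{as:design}(a) and independent standard normal disturbances, so that $V=N$. By Lemma~\ref{lem:reduce}, $\hat V_J^{\JK}=\sum_{c\in J}\bw^\top\bM_{cc}^+\bw+o_P(N)$. In the same way, the sum in \eqref{cv1} equals $\sum_{c\in J}\bw^\top\bM_{cc}\bw+o_P(N)$, while its leading factor tends to~$2$. Hence
\[
(\hat V_G^{\JK},\hat V_H^{\JK},\hat V_I^{\JK})/V\Pto(1,2,2),\qquad
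(\hat V_G,\hat V_H,\hat V_I)/V\Pto(2,1,1).
\]
The three-term jackknife is consistent. In contrast, $\hat V_1^{(3)}$, $\hat V_{3,1}^{(3)}$, and $\hat V_3^{(\max)}$ are all twice too large in the limit.

\subsection{A Design Where the Jackknife Is Never Positive}

Suppose that every cluster has two observations, in different cells, so that the network is a union of disjoint cycles. Omitting any block of a cycle leaves a path, which the fixed effects fit perfectly. All blocks of a cycle therefore yield the same $\hat\theta^{(c)}$. A cycle has as many clusters as cells, and $G=H<I$, so $\hat V_3^{(3)}\le0$ in every sample.

Take one regressor with $|w_i|=1$ and independent standard normal disturbances. With cycles of length four, only Assumption~\ref{as:cycles} fails. Thus the rank condition of MNW cannot simply be deleted. With cycles of slowly growing length, only the first half of Assumption~\ref{as:design}(b) fails, so that condition cannot be deleted either.

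\section{Conclusions}
\label{sec:concl}

The three-term cluster jackknife remains consistent with two-way fixed effects, in dense designs and in sparse designs with few tight cycles. In the sparse case, consistency comes from cancellation among the three terms. Replacing one term by its conventional counterpart, or taking the largest of three standard errors, can then lose consistency, although max-se tests remain valid. When tight cycles are common, an estimator such as that of \citet{JM} is needed.

Our results have two limits. First, Theorem~\ref{thm:cons} does not contain the theorem of MNW as a special case. We condition on the regressors, and under strong dependence we allow less variation in cluster sizes. Second, we have proved necessity only for cells of comparable size. When cell sizes are very unequal, Assumption~\ref{as:cycles} is sufficient, but we do not claim that it is necessary.

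\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:cons}}
\label{app:A}

Constants $C$ depend only on $K$ and on any subscripts shown. The norm $\|\cdot\|$ is Euclidean or spectral, and $\|\cdot\|_F$ is the Frobenius norm. Let $\sigma_c=1$ for clusters and $\sigma_c=-1$ for cells. Since $\bw\in\col(\bM)$, we have $\bE_c\bw=\bM_{cc}\br_c=\bE_c\bd_c$ and $\|\bE_c\bw\|\le\|\bd_c\|\le\|\br_c\|$. For nonrandom vectors $\bx_c$ and $\by_c$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{cs}
\E\sum_c\big|(\bx_c^\top\bu)^2-(\by_c^\top\bu)^2\big|
\le\|\bOm\|\Big(\sum_c\|\bx_c-\by_c\|^2\Big)^{1/2}\Big(\sum_c\|\bx_c+\by_c\|^2\Big)^{1/2}.
\end{equation}

\subsection*{Reduction to a bias}

\begin{lemma}
\label{lem:moments}
Under Assumptions~\ref{as:design} and~\ref{as:errors}, $\|\bOm\|\le C\lambda$, $\Var(\bu^\top\bA\bu)\le C\lambda^2\|\bA\|_F^2$ for every symmetric $\bA$, and $\bw^\top\bu/V^{1/2}\dto\N(0,1)$.
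\end{lemma}

\begin{proof}
In case (a), each row of $\bOm$ has at most $\lambda$ nonzero elements, all bounded. Also,
\[
\Var(\bu^\top\bA\bu)=2\tr(\bA\bOm\bA\bOm)+\sum_{i,j,s,t}A_{ij}A_{st}\,{\rm cum}(u_i,u_j,u_s,u_t).
\]
The cumulants are bounded, and they vanish unless $\{i,j,s,t\}$ is connected in the graph. Given either pair of indices, at most $12\lambda^2$ choices of the other pair make it connected. The variance bound follows from $2|A_{ij}A_{st}|\le A_{ij}^2+A_{st}^2$.

By \citet[Theorem~3.6]{Ross}, a sum of centered variables $X_i$ with variance $V$ and dependency neighborhoods of size at most $\lambda$ is, after standardization, within Wasserstein distance
\[
C\lambda^2V^{-3/2}\sum_i\E|X_i|^3+C\lambda^{3/2}V^{-1}\Big(\sum_i\E X_i^4\Big)^{1/2}
\]
of $\N(0,1)$. For $X_i=w_iu_i$, this is at most $C(\lambda/N)^{1/2}$. It tends to zero because $\lambda N/K\le V\le C\sum_vN_v\|\bE_v\bw\|^2=o(N^2)$.

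In case (b), $\Var(\bu^\top\bA\bu)\le C\|\bLa^\top\bA\bLa\|_F^2\le C\lambda^2\|\bA\|_F^2$. Every element of $\bLa^\top\bw$ has square at most $\lambda\max_v\|\bE_v\bw\|^2=o(V)$, so Lyapunov's theorem applies.
\end{proof}

\begin{lemma}
\label{lem:reduce}
Under Assumptions~\ref{as:design} and~\ref{as:errors}, $\hat V_J^{\JK}=\sum_{c\in J}\bd_c^\top\bOm\bd_c+o_P(V)$ for $J=G,H,I$.
\end{lemma}

\begin{proof}
Reparametrize so that $\bM\bZ=\bZ$ and $\bZ^\top\bZ=\bI$. Then $\bw=\bZ\ba$, and $\bL_c=\bZ^\top\bPi_c\bZ$ has norm at most~$\ell$. We have $\hat\bbeta^{(c)}-\bbeta=(\bI-\bL_c)^{-1}\bZ^\top(\bM-\bPi_c)\bu$. Therefore
\[
\hat\theta-\hat\theta^{(c)}=\bd_c^\top\bu-\ba^\top\bL_c(\bI-\bL_c)^{-1}\bZ^\top(\bM-\bPi_c)\bu .
\]
The weights in the last term have squared norm $\ba^\top\bL_c^2(\bI-\bL_c)^{-1}\ba\le\ell(1-\ell)^{-1}\|\bd_c\|^2$. Since $\sum_c\|\bd_c\|^2\le KN$, \eqref{cs} shows that dropping this term changes $\hat V_J^{\JK}$ by $o_P(V)$. The factor $(J-1)/J$ can also be dropped, because $N=\sum_{c\in J}\|\bE_c\bw\|^2\le J\max_c\|\br_c\|^2$ forces $J\to\infty$.

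What remains is $\bu^\top\bA\bu$ with $\bA=\bM(\sum_{c\in J}\br_c\br_c^\top)\bM$. These $\br_c$ have disjoint supports, so $\|\bA\|_F^2\le\sum_c\|\br_c\|^4=o(N^2)$. By Lemma~\ref{lem:moments}, the variance is $o(V^2)$.
\end{proof}

\subsection*{Localization}

We use two random walks. The \emph{observation walk} $\xi_t$ chooses one of the two clusters of the current observation with equal probabilities and then moves to a uniformly chosen observation in it. We say that it steps \emph{through} that cluster. Its transition matrix $\bQ$ is the average of the projections onto $\col(\bD^G)$ and $\col(\bD^H)$. Thus $\bQ$ is symmetric, its eigenvalues lie in $[0,1]$, and its null space is $\col(\bM)$. Let $\bP_\epsilon$ be its spectral projection for $(0,\epsilon]$.

The \emph{cluster walk} $X_t$ moves from $v$ along the cell $e$ with probability $N_e/N_v$. Call its transition matrix~$\bW$. It is reversible, with stationary distribution $N_v/(2N)$. With $\bD=[\bD^G\;\,{-\bD^H}]$ and $\bDe={\rm diag}(N_v)$, we have $\bD^\top\bD=\bDe(\bI-\bW)$ and $\bD\bDe^{-1}\bD^\top=2\bQ$. For functions $\varphi$ on the clusters, write $\langle\varphi,\psi\rangle_\Delta=\sum_vN_v\varphi(v)\psi(v)$. Then
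\begin{equation}
\label{lowgrad}
\|\bP_\epsilon\bD\varphi\|^2\le2\epsilon\|\varphi\|_\Delta^2 .
\end{equation}

For a set $U$ of clusters, let $\bP^U$ project onto the columns of $\bD$ outside~$U$. Let $\bW_U$ be the restriction of $\bW$ to the clusters outside~$U$. On any connected component that meets~$U$,
\begin{equation}
\label{green}
\bP^U=\bD\cG_U\bD^\top,\qquad \cG_U=\sum_{t\ge0}\bW_U^t\bDe^{-1},
\end{equation}
where $\cG_U$ is extended by zero on~$U$. The columns of $\bD$ in a component sum to zero, so $\bP^{\{v\}}=\bP$. If $i,j\in v$ have other clusters $z_i$ and $z_j$, it follows that
\begin{equation}
\label{star}
P_{ij}=\cG_{\{v\}}(z_i,z_j)\ge0,\qquad \sum_{j\in v}P_{ij}=1 .
\end{equation}
Consequently, $\bP_{cc}=\bE_c\bP\bE_c$ is a contraction in the maximum norm $\|\cdot\|_\infty$ for every block~$c$.

\begin{lemma}
\label{lem:low}
Let each $\bx_c$ vanish outside $c$, with $\|\bx_c\|_\infty\le1$. For every network and every $\epsilon\in(0,1]$, $\sum_c\|\bP_\epsilon\bx_c\|^2\le C\epsilon^{1/7}N$.
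\end{lemma}

\begin{proof}
It suffices to treat clusters, because $\sum_{e\subset v}\|\bP_\epsilon\bx_e\|^2$ is the mean of $\|\bP_\epsilon\sum_{e\subset v}\pm\bx_e\|^2$ over independent random signs.

Order the clusters by decreasing size, breaking ties arbitrarily. Put each in a set $\cR$ independently with probability~$\delta$, and let $\cR_v$ contain the members of $\cR$ that precede~$v$. Deleting the columns in $\cR$ one at a time gives vectors $\bm\psi_z$ of norm at most one, mutually orthogonal, with $\bP-\bP^{\cR_v}=\sum_{z\in\cR_v}\bm\psi_z\bm\psi_z^\top$. Since $\|\bx_v\|^2\le N_z$ for $z\in\cR_v$,
\begin{equation}
\label{rank}
\E\sum_v\|(\bP-\bP^{\cR_v})\bx_v\|^2\le\E\sum_{z\in\cR}N_z\sum_v\|\bE_v\bm\psi_z\|^2\le4\delta N .
\end{equation}

Fix $v$, work within its component, and put $U=\cR_v\cup\{v\}$. Let $\bb$ be column $v$ of~$\bD$. By \eqref{green}, $\tilde\bb=(\bI-\bP^U)\bb$ equals $\bD h$, where $h(z)\in[0,1]$ is the probability that the cluster walk from $z$ first meets $U$ at~$v$. Thus $b_i\tilde b_i=1-h(z_i)\ge0$ for $i\in v$, and so $|\bx_v^\top\tilde\bb|\le\bb^\top\tilde\bb=\|\tilde\bb\|^2$. It follows that, for some $|\alpha|\le1$,
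\[
\bP^{\cR_v}\bx_v=\bP^U\bx_v+\alpha\tilde\bb=\alpha\bb+\bP^U(\bx_v-\alpha\bb)
=\alpha\bb+\bD\sum_{t\ge0}\bW_U^t\varphi .
\]
Here $\varphi$ is $\bDe^{-1}\bD^\top(\bx_v-\alpha\bb)$ outside $U$ and zero on~$U$. It satisfies $|\varphi(z)|\le2W(z,v)$, so $\|\varphi\|_\Delta^2\le4N_v$.

Split the series at an integer $T\ge1$. By \eqref{lowgrad}, the image under $\bP_\epsilon$ of $\alpha\bb$ plus the terms with $t<T$ has squared norm at most $2\epsilon(2T+1)^2N_v$. The rest has squared norm
\[
\Big\|\bD\sum_{t\ge T}\bW_U^t\varphi\Big\|^2=\sum_{t\ge2T}\langle\varphi,\bW_U^t\varphi\rangle_\Delta\le4N_vq_v,
\qquad q_v={\Pr}_v(X_1,\dots,X_T\notin U).
\]
The inequality holds because, by reversibility, the $t$th term is at most $4N_v$ times the probability that the walk from $v$ first returns to $U$ at time $t+2$.

Now run the stationary walk in both time directions. Given $X_0$ and $\cR$, its past and future are independent and identically distributed. Hence $\E\sum_vN_vq_v^2/(2N)$ is the probability that $X_s\notin\cR_{X_0}\cup\{X_0\}$ for all $0<|s|\le T$. By stationarity, this is at most $1/T$ times the expected number of clusters that appear exactly once in $X_1,\dots,X_T$ and are preceded in our ordering by no visited member of~$\cR$. That expectation is at most $\sum_{j\ge0}(1-\delta)^j=1/\delta$. Thus $\E\sum_vN_vq_v\le2N(\delta T)^{-1/2}$.

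Together with \eqref{rank}, these bounds give $\sum_v\|\bP_\epsilon\bx_v\|^2\le CN(\delta+(\delta T)^{-1/2}+\epsilon T^2)$. Take $T=\lceil\epsilon^{-3/7}\rceil$ and $\delta=T^{-1/3}$.
\end{proof}

Fix an integer $L\ge1$. Let $b_t=(-1)^t\binom Lt$, which is zero for $t>L$, and let $\bar\bE_c=\bI-\bE_c$. Define $\bT_c=\sum_{t=0}^Lb_t(\bar\bE_c\bQ)^t\bE_c$. If $\tau_c\ge0$ is the first time that the observation walk is in~$c$, then
\begin{equation}
\label{hit}
(\bT_c\bx)_j=\E_j\big[b_{\tau_c}\,x(\xi_{\tau_c})\,1\{\tau_c\le L\}\big].
\end{equation}
For $A>0$, let $\bar w_i=w_i1\{|w_i|\le A\}$, so that $\|\bw-\bar\bw\|^2\le KN/A^2$.

\begin{lemma}
\label{lem:local}
Under Assumption~\ref{as:design}, $\sum_c\|\bd_c-\bT_c\bw\|^2\le\eta_LN$, where $\eta_L$ depends only on $K$ and $L$ and tends to zero as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $\bQ_c=\bar\bE_c\bQ\bar\bE_c$. Since $\bQ\bd_c=\bm0$ and $\bE_c\bd_c=\bE_c\bw$, we have $(\bar\bE_c\bQ)^t\bE_c\bw=-\bQ_c^t\bd_c$ for $t\ge1$. By the binomial theorem,
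\begin{equation}
\label{resid}
\bd_c-\bT_c\bw=(\bI-\bQ_c)^L\bar\bE_c\bd_c .
\end{equation}
Iterating $\br_c=\bE_c\bw+\bP_{cc}\br_c$ gives $\br_c=\sum_{t<n}\bP_{cc}^t\bE_c\bw+\bP_{cc}^n\br_c$. Because $x^{2n}(1-x)\le1/n$ on $[0,1]$, we have $\|\bM\bP_{cc}^n\br_c\|^2\le\|\br_c\|^2/n$. Hence $\tilde\br_c=\sum_{t<n}\bP_{cc}^t\bE_c\bar\bw$ satisfies
\[
\sum_c\|\bd_c-\bM\tilde\br_c\|^2\le CN\Big(\frac1n+\frac{n^2}{A^2}\Big),\qquad
\|\tilde\br_c\|_\infty\le nA,\qquad \sum_c\|\tilde\br_c\|^2\le3n^2N .
\]
Next, $\bar\bE_c\bM\tilde\br_c=-\bar\bE_c\bP\tilde\br_c$, and $\bP\tilde\br_c=\bP_\epsilon\tilde\br_c+\bQ^{1/2}\by_c$ with $\|\by_c\|^2\le\|\tilde\br_c\|^2/\epsilon$. Also, $\|(\bI-\bQ_c)^L\bar\bE_c\bQ^{1/2}\|^2=\|(\bI-\bQ_c)^{2L}\bQ_c\|\le1/L$. The operator in \eqref{resid} is a contraction, so Lemma~\ref{lem:low} yields
\[
\sum_c\|\bd_c-\bT_c\bw\|^2\le CN\Big(\frac1n+\frac{n^2}{A^2}+n^2A^2\epsilon^{1/7}+\frac{n^2}{L\epsilon}\Big).
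\]
Choose $n$, $A$, $\epsilon$, and $L$ in that order.
\end{proof}

\subsection*{Cancellation on trees}

Fix $L$, $A$, and $m\ge2L+2$. Call a cell tight if it lies on a tight cycle. Let $\zeta$ be the largest $t\le L$ such that $\xi_0,\dots,\xi_t$ avoid tight cells and the first $t$ steps are all through concentrated clusters. Set $\zeta=-1$ if $\xi_0$ is in a tight cell. Define
\[
(\hat\bd_c)_j=\E_j\big[b_{\tau_c}\,\bar w(\xi_{\tau_c})\,1\{\tau_c\le\zeta\}\big],
\]
and let $\hat\bw$ be $\bar\bw$ with its elements in tight cells set to zero.

\begin{lemma}
\label{lem:tree}
We have $\sum_c\|\bT_c\bar\bw-\hat\bd_c\|^2\le C_LA^2(\pi_m+1/m)N$. Moreover, if observations $i$ and $j$ share a cluster, then
\begin{equation}
\label{bethe}
\sum_c\sigma_c(\hat\bd_c)_i(\hat\bd_c)_j=\hat w_i\hat w_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be diffuse and $v\ne z$. At most one non-tight cell of $z$ allows the walk to reach $v$ within $L$ steps through concentrated clusters only. Indeed, two such cells would lie on a cycle of length at most $2L+2$ whose only possible diffuse clusters are $z$ and~$v$.

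Let $p_j$ be the probability that the walk from $j$ is in a tight cell at some time $t\le L$. Since $\bQ$ is doubly stochastic, $\sum_jp_j\le(L+1)\pi_mN$. Suppose that this event does not occur but $\zeta<\tau_c\le L$. Consider the last step up to time $\tau_c$ that is through a diffuse cluster, say~$z$. Take $v=c$ if $c$ is a cluster, and let $v$ be an endpoint of $c$ other than $z$ if $c$ is a cell. Then $v\ne z$, and the step must land in the single cell identified above. At each time, this has conditional probability less than~$1/m$. Hence
\[
{\Pr}_j(\zeta<\tau_c\le L)\le p_j+L/m,\qquad \sum_c{\Pr}_j(\tau_c\le L)\le3(L+1).
\]
The first claim follows from these bounds, \eqref{hit}, and $|b_t|\le2^L$.

For \eqref{bethe}, let $i,j\in v_0$. Both sides vanish if either observation is in a tight cell. Otherwise, run independent walks from $i$ and $j$, each stopped at its own~$\zeta$. They visit at most $2L+2$ cells, none of them tight.

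These cells form a tree. To see this, let $S$ consist of $v_0$ and the clusters stepped through. The visited cells with both endpoints in $S$ connect~$S$, and every visited cell has an endpoint in~$S$. If there were a cycle, there would therefore be one with at most one cluster outside~$S$. It would have at most two diffuse clusters and so would be tight, which is impossible.

Root the tree at $v_0$, and pair every other cluster $v$ with the cell $e(v)$ that leads from it toward the root. This is a bijection onto the visited cells. Each walk first enters $v$ exactly when it first enters $e(v)$. The left side of \eqref{bethe} is the expectation of a signed sum, over the blocks that both walks enter, of the product of their two values of $b_{\tau_c}\bar w(\xi_{\tau_c})$. The terms for $v$ and $e(v)$ cancel. Only the term for $v_0$ is left, and it equals $\bar w_i\bar w_j$.
\end{proof}

\subsection*{Proof of parts (i) and (ii)}

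Since $\Omega_{ij}=0$ unless $i$ and $j$ share a cluster, \eqref{bethe} gives $\sum_c\sigma_c\hat\bd_c^\top\bOm\hat\bd_c=\hat\bw^\top\bOm\hat\bw$. We also have $\|\bT_c\bx\|\le2^L\|\bE_c\bx\|$. Lemmas~\ref{lem:local} and~\ref{lem:tree} therefore imply
\begin{equation}
\label{close}
N^{-1}\Big(\sum_c\|\bd_c-\hat\bd_c\|^2+\|\bw-\hat\bw\|^2\Big)\le C\eta_L+C_L\big(A^{-2}+A^2\pi_m+A^2/m\big).
\end{equation}
The right side tends to zero as $N$, $m$, $A$, and $L$ tend to infinity in that order. By \eqref{cs}, $\sum_c\sigma_c\bd_c^\top\bOm\bd_c=V+o(\lambda N)=V+o(V)$. Lemmas~\ref{lem:reduce} and~\ref{lem:moments} now give part~(i). Part~(ii) follows because $\hat V_3^{(\max)}$ and $\hat V_3^{(2)}$ are never smaller than $\hat V_3^{(3)}$.

\subsection*{Proof of part (iii)}

In a dense design, for each $m$ there are eventually no concentrated clusters. Then $\zeta=0$ and $\hat\bd_c=\bE_c\bar\bw$, so \eqref{close} gives $\sum_c\|\bd_c-\bE_c\bw\|^2=o(N)$. By \eqref{cs} and Lemma~\ref{lem:reduce}, $\hat V_J^{\JK}=V_J+o_P(V)$. The statements about $\hat V_3^{(\max)}$ and $\hat V_3^{(2)}$ follow at once.

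For the mixed estimator, normalize $\bZ$ as in Lemma~\ref{lem:reduce}, so that $\hat\bu=(\bI-\bP-\bZ\bZ^\top)\bu$. Because $1-x\le1/x-1$ on $(0,1]$,
\[
\|\bP\bE_e\bw\|^2=\bw^\top(\bE_e-\bM_{ee})\bw\le\bw^\top(\bM_{ee}^+-\bE_e)\bw=\|\bd_e-\bE_e\bw\|^2 .
\]
In any design, $\bZ^\top\bE_c\bZ\preceq\bL_c$, so $\|\bZ^\top\bE_c\bw\|^2\le\ell\|\bE_c\bw\|^2$ and $p\le\ell N$. By \eqref{cs}, we may replace $\bw^\top\bE_e\hat\bu$ in \eqref{cv1} by $\bd_e^\top\bu$ with total error $o_P(V)$. Finally, $G+H=o(N)$ in a dense design, so $k/N\to0$. Hence $\hat V_I=\hat V_I^{\JK}+o_P(V)$. \qed

\section{Proof of Theorem~\ref{thm:nec}}
\label{app:B}

The \emph{degree} of a cluster is its number of cells. Cell sizes are comparable, so concentrated clusters have bounded degree. After passing to a subsequence and enlarging $m$, a fraction of the cells bounded away from zero lie on cycles of length at most $m$ with at most two clusters of degree above~$m$. Constants may now depend on $\kappa$ and $m$ as well.

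The vectors that are constant within cells form a subspace that is invariant under $\bM$, $\bQ$, and every~$\bPi_c$. We restrict all operators to it and use the normalized cell indicators as a basis, so that matrices are $I\times I$. Let $\bx_e$ be column $e$ of~$\bM$. Then $\|\bx_e\|^2=M_{ee}$ is either zero or in $[\kappa,1]$. For cells $e$ and $f$ of~$v$, with other endpoints $z_e$ and $z_f$, \eqref{star} becomes
\begin{equation}
\label{star2}
P_{ef}=(N_eN_f)^{1/2}\,\cG_{\{v\}}(z_e,z_f).
\end{equation}
On symmetric matrices with $\bB=\bM\bB\bM$, with the Frobenius inner product, define
\[
\Phi(\bB)=\sum_c\sigma_c\bPi_c\bB\bPi_c,\qquad \Psi(\bB)=\Phi(\bB)-\bB .
\]
Since $\sum_c\bPi_c\preceq3\bM/\kappa$, we have $\|\Psi(\bB)\|\le C\|\bB\|$. If $\bw$ is constant within cells, Lemma~\ref{lem:reduce} states that
\begin{equation}
\label{bias}
\hat V_3^{(3)}-V=\bw^\top\Psi(\bM\bOm\bM)\bw+o_P(V).
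\end{equation}

\subsection*{Constructing the regressor}

Consider symmetric matrices $\bOm_0$ that are block diagonal in one of the two clustering dimensions, with $\|\bOm_0\|\le1$. Suppose that, along a further subsequence, some such matrices have $\|\Psi(\bM\bOm_0\bM)\|_F^2/I$ bounded away from zero. By linearity, the same is true of $\bB=\Psi(\bM\bOm\bM)$ for $\bOm=\bI$ or $\bOm=\bI+\bOm_0/2$, where $\bOm_0$ is extended by zero to $\mathbb R^N$. Gaussian disturbances with either variance satisfy Assumption~\ref{as:errors}(b), and $V\asymp N$.

Since $\|\bB\|\le C$, there is a constant $\eta>0$ such that at least $\eta I$ eigenvalues of $\bB$ have the same sign and modulus at least~$\eta$. Let $\bm g$ be a standard Gaussian vector in the span of their eigenvectors. For large $N$, some realization has $\|\bm g\|^2\ge\eta I/2$ and $\sum_eg_e^4\le12I$. Take $N^{1/2}\bm g/\|\bm g\|$ as the only regressor, so that it equals~$\bw$. Then $\sum_iw_i^4\le C'N$ for some constant~$C'$, and $\|\bE_c\bw\|^2\le(C'N_cN)^{1/2}=o(N)$ uniformly in~$c$. Bounded leverage now gives Assumption~\ref{as:design}. Because $\eta N\le|\bw^\top\bB\bw|\le CN$, the theorem follows from \eqref{bias} along a further subsequence.

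It remains to rule out $\sup_{\bOm_0}\|\Psi(\bM\bOm_0\bM)\|_F^2=o(I)$. Assume that this holds, and write $\bB_{ef}=\bx_e\bx_f^\top+\bx_f\bx_e^\top$. Let $\cF$ be any family of pairs of cells that share a cluster, with $e=f$ allowed, in which each cell appears a bounded number of times. Splitting $\cF$ by dimension and attaching independent random signs to the pairs gives
\begin{equation}
\label{null}
\sum_{(e,f)\in\cF}\|\Psi(\bB_{ef})\|_F^2=o(I).
\end{equation}
We show that \eqref{null} contradicts the abundance of tight cycles.

\subsection*{Cycles with at most one cluster of high degree}

We first show that, for every fixed $m'$, only $o(I)$ cells lie on cycles of length at most $m'$ with at most one cluster of degree above~$m'$.

Partition the cells of each cluster $v$ into \emph{junctions}, putting $e$ and $f$ together when $z_e$ and $z_f$ are connected in the network without~$v$. By \eqref{star2}, junctions are the irreducible blocks of $\bM_{vv}$, and each has the single null vector $(N_e^{1/2})$. A cell that forms a junction by itself lies on no cycle and has $\bx_e=\bm0$; we discard such cells. For the others, put $\rho_{ef}=M_{ef}/(\|\bx_e\|\|\bx_f\|)$ and $\bphi_e=\bx_e\bx_e^\top/\|\bx_e\|^2$. Then $\bPi_e=\bphi_e$ and $\langle\bphi_e,\bphi_f\rangle=\rho_{ef}^2$.

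In a junction with two cells, $\bphi_e=\bphi_f$. Call a junction \emph{large} if it has three or more cells. There, a vector supported on two cells has at least a fraction $1/(2K+1)$ of its squared norm orthogonal to the null vector. Applying this to the vector with elements $1/\|\bx_e\|$ and $1/\|\bx_f\|$ gives $2-2|\rho_{ef}|\ge2\kappa_0$ for $e\ne f$, where $\kappa_0=\kappa/(2K+1)$. The matrix with off-diagonal elements $|\rho_{ef}|$ and zero diagonal has the positive eigenvector $(N_e^{1/2}\|\bx_e\|)$ with eigenvalue one, so its norm is one. Hence the corresponding matrix with elements $\rho_{ef}^2$ has norm at most $1-\kappa_0$.

Join cells that form a two-cell junction, and call the resulting maximal sequences \emph{chains}. All cells of a chain $a$ have the same matrix~$\bphi_a$. A chain is either closed, or open with both ends in large junctions. Those two junctions are distinct, because $|\rho_{ef}|<1$ within a large junction. Two consecutive cells of a cycle lie in the same junction, so every cycle is a union of chains.

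Suppose that a cycle is a closed chain. Its alternating vector $\bm\omega=(\pm N_e^{-1/2})$ lies in $\col(\bM)$ and is proportional to $\bx_e$ for each of its cells. Thus $\bPi_c\bm\omega=\bm\omega$ for the blocks on the cycle, and $\bPi_c\bm\omega=\bm0$ for all others. Hence $\Psi(\bphi_e)=-\bphi_e$. By \eqref{null}, there are only $o(I)$ such cells.

Let there be $n$ open chains, with Gram matrix $\bGa=(\langle\bphi_a,\bphi_b\rangle)$. Index $\mathbb R^{2n}$ by their ends. Let $\bR$ be block diagonal over the large junctions, with zero diagonal and other elements $\rho_{ef}^2$, so that $\|\bR\|\le1-\kappa_0$. Let $\bS$ swap the two ends of every chain, and let the $2n\times n$ matrix $\bF$ copy the value for a chain to its two ends. Then $\bF^\top\bF=2\bI$ and $\bF\bF^\top=\bI+\bS$. Define
\[
\bTh=\bF^\top(\bI+\bR)^{-1}\bF-\bI=\bI-\bF^\top\bR(\bI+\bR)^{-1}\bF .
\]
Its eigenvalues lie in $[\kappa_0/2,2/\kappa_0]$. The Woodbury identity gives
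\begin{equation}
\label{ihara}
\bTh^{-1}=\bI+\bF^\top\bR(\bI-\bS\bR)^{-1}\bF=\bI+\sum_{t\ge0}\bF^\top\bR(\bS\bR)^t\bF .
\end{equation}

The map $\bB\mapsto\bPi_v\bB\bPi_v$ is an orthogonal projection. It dominates the sum, over the junctions at~$v$, of the projections onto the spans of their~$\bphi_e$, since those spans are mutually orthogonal and lie in its range. Make this replacement in~$\Phi$. The two-cell junctions then cancel all cells of a closed chain and all but one cell of an open chain. Thus, as self-adjoint operators,
\[
\Phi\succeq\Phi_0\succeq0,\qquad \Phi_0(\bB)=\sum_{a,b}\Theta_{ab}\,\bphi_a\langle\bphi_b,\bB\rangle .
\]
The diagonal blocks of $\bF\bGa\bF^\top$ are those of $\bI+\bR$, so $\tr\Phi_0=\tr(\bTh\bGa)=2n-n=n$. Therefore, by the Cauchy--Schwarz inequality and \eqref{null},
\begin{align*}
\|\bTh^{1/2}\bGa\bTh^{1/2}-\bI\|_F^2&=\tr\Phi_0^2-\tr\Phi_0\le\tr(\Phi_0\Psi)
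=\sum_{a,b}\Theta_{ab}\langle\bphi_a,\Psi(\bphi_b)\rangle\\
&\le\big(\tr(\bTh\bGa\bTh)\big)^{1/2}\Big(\sum_b\|\Psi(\bphi_b)\|_F^2\Big)^{1/2}=o(I).
\end{align*}
It follows that $\|\bGa-\bTh^{-1}\|_F^2=o(I)$. Since $\Gamma_{aa}=1$,
\begin{equation}
\label{diag}
\sum_a\big((\bTh^{-1})_{aa}-1\big)^2=o(I).
\end{equation}

All terms in \eqref{ihara} are nonnegative. A cycle through the open chain $a$ contributes to $(\bTh^{-1})_{aa}-1$ the product of the $\rho_{ef}^2$ at its large junctions. Suppose that it has length at most $m'$ and at most one cluster of degree above~$m'$. Let $e$ and $f$ be its cells at~$v$. Choose $z\ne v$ on the cycle so that the exceptional cluster, if any, is $v$ or~$z$. Let $h(\cdot)$ be the probability that the cluster walk reaches $z$ before~$v$. The Markov property and symmetry give
\[
\cG_{\{v\}}(z_e,z_f)\ge h(z_e)\,h(z_f)\,\cG_{\{v\}}(z,z).
\]
The last factor is the effective resistance between $v$ and $z$, which is at least $1/\min\{N_v,N_z\}$ \citep[Chapter~2]{LP}. Each step along the cycle toward $z$ has probability at least $1/(Km')$. By \eqref{star2}, $|\rho_{ef}|\ge(Km')^{-m'}$. Thus $(\bTh^{-1})_{aa}-1$ is bounded away from zero for every chain on such a cycle. These chains have at most $m'$ cells each, so \eqref{diag} proves the claim.

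\subsection*{Cycles with two clusters of high degree}

Choose $m_N\to\infty$ so slowly that the claim just proved holds with $m'=m_N$. Call clusters of degree above $m_N$ \emph{hubs}, and let $U$ be the set of them. Then $|U|\le2I/m_N=o(I)$. A \emph{thread} is a path of at most $m$ cells between two hubs whose interior clusters have degree at most~$m$. Each cell lies on a bounded number of threads. By the choices of $m$ and $m_N$, a non-vanishing fraction of the cells lie on cycles made of two threads.

For each pair of hubs $v,v^*$ joined by such a cycle, list the distinct cells $e_1,\dots,e_s$ at $v$ that begin a thread to~$v^*$. Here $s\ge2$. Put the pairs $(e_t,e_{t+1})$, $t<s$, into~$\cF$. Then $|\cF|\asymp I$, and each cell appears a bounded number of times.

For $(e,f)\in\cF$, let $e^*$ and $f^*$ be the last cells of corresponding threads. We have $\bPi_v\bB_{ef}\bPi_v=\bB_{ef}$ and $\|\bPi_{v^*}\bx_e\|\ge|M_{ee^*}|$, and likewise for~$f$. Dropping the nonnegative terms for all other clusters, and letting $a$ run over the cells,
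\begin{align}
\langle\bB_{ef},\Psi(\bB_{ef})\rangle
&\ge\|\bPi_{v^*}\bB_{ef}\bPi_{v^*}\|_F^2-\sum_a\|\bPi_a\bB_{ef}\bPi_a\|_F^2\nonumber\\
&\ge2M_{ee^*}^2M_{ff^*}^2-\frac4{\kappa^2}\sum_aM_{ea}^2M_{fa}^2 .
\label{twohub}
\end{align}

We first bound the leading term from below. If $e=e^*$, both endpoints of $e$ are hubs, and $(\bI-\bP^U)_{ee}=1$. Otherwise, following the thread in \eqref{green} gives $|P^U_{ee^*}|\ge(Km)^{-m}$. The matrix $\bP-\bP^U$ is a projection of rank at most $|U|$, so its squared Frobenius norm is $o(I)$. Hence $|M_{ee^*}|$ and $|M_{ff^*}|$ are at least $(Km)^{-m}/2$ for all but $o(I)$ pairs in~$\cF$.

We next show that the last term in \eqref{twohub} sums to $o(I)$. Applied to the cell indicators, Lemma~\ref{lem:low} gives $\tr\bP_\epsilon\le C\epsilon^{1/7}I$. Let $\bQ_0$ be $\bQ$ with the steps through hubs removed. Then $\bm0\preceq\bQ_0\preceq\bQ$ and $\|\bQ-\bQ_0\|_F^2\le|U|$. Let $\by_e$ be column $e$ of $(\bI-\bQ_0)^L$. For fixed $L$ and $\epsilon$,
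\[
\sum_e\|\bx_e-\by_e\|^2\le2\|\bM-(\bI-\bQ)^L\|_F^2+2L^2|U|\le CI\big(\epsilon^{1/7}+(1-\epsilon)^{2L}\big)+o(I).
\]
If $(e,f)\in\cF$ and the supports of $\by_e$ and $\by_f$ overlap, then $e$ lies on a cycle of length at most $2L+2$ whose only hub is~$v$. This happens for only $o(I)$ pairs, and each contributes at most one to $\sum_{\cF}\sum_aM_{ea}^2M_{fa}^2$. For the other pairs, the supports are disjoint, so
\[
\sum_aM_{ea}^2M_{fa}^2\le\big(\|\bx_e-\by_e\|+\|\bx_f-\by_f\|\big)^2 .
\]
Letting $N\to\infty$, then $L\to\infty$, and then $\epsilon\to0$ gives the required bound.

The sum of \eqref{twohub} over $\cF$ is therefore at least a positive multiple of~$I$ for large~$N$. But $\|\bB_{ef}\|_F\le2$, so by \eqref{null} and the Cauchy--Schwarz inequality it is $o(I)$. This contradiction completes the proof. \qed

\end{document}
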